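\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Projective minimal models over noncompact bases]
{Projective minimal models over noncompact complex analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\NE}{\overline{NE}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
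\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We establish the existence and the finiteness of good minimal models for
projective morphisms over an arbitrary complex analytic space, when the
boundary contains an ample part and the singularities are uniformly
kawamata log terminal. The base is never shrunk, the minimal model program
has finitely many steps, and all the models are projective over the whole
base. For log smooth pairs over a Riemann surface whose general fiber has
a good minimal model, no ample part is needed. Three-dimensional examples
show that neither the ample part nor the uniformity can be omitted in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The aim of this paper is to run the minimal model program over the whole of
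a noncompact complex analytic space without leaving the class of projective
morphisms. As in \cite{fujino}, a proper morphism $\pi\colon X\to Y$ is
called \emph{projective} if $X$ carries a $\pi$-ample line bundle.

The main theorem of \cite{fujino} extends the results of \cite{bchm} to a
small neighborhood of a compact subset $W\subset Y$ (see also \cite{dhp}).
It requires a condition called (P): $X$ is a normal variety, $Y$ is Stein,
$W$ is Stein compact, and $\Gamma(W,\cO_Y)$ is noetherian. The following
statement is a typical part of it. We write klt for kawamata log terminal.

\begin{thm}[{\cite[Theorems 1.7 and 1.8]{fujino}}]\label{thm-local}
Suppose that $\pi\colon X\to Y$ is projective and that $\pi$ and $W$ satisfy
{\em (P)}. Let $(X,\Delta)$ be klt, with $\Delta$ big and $K_X+\Delta$
pseudo-effective over $Y$. Then $(X,\Delta)$ has a log terminal model over
some open neighborhood of $W$. If $X$ is $\QQ$-factorial over $W$, such a
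model is reached by finitely many flips and divisorial contractions.
\end{thm}

Here the base is shrunk at every step. Lyu--Murayama \cite[Theorem A]{lm}
and Enokizono--Hashizume \cite[Theorem 1.8]{eh2} showed that the local
programs with scaling of an ample divisor can be glued over a general base.
The latter work covers log canonical pairs, and \cite[Section 5]{hashizume}
goes further. In these results termination is local on $Y$, and gluing
provides a relatively ample line bundle only over relatively compact subsets
of $Y$. So two questions remain. Is the number of steps finite? Is the output
projective over $Y$?

We will see that both answers can be negative, even for a smooth threefold
which is bimeromorphic to a Stein base. They become positive under a
uniformity condition, which holds for all manifolds, as soon as the boundary
has an ample part.

\subsection{Main results}

A \emph{$\QQ$-line bundle} (resp.~\emph{$\RR$-line bundle}) is an element of
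$\Pic(X)\otimes\QQ$ (resp.~$\Pic(X)\otimes\RR$). A $\QQ$-line bundle is
$\pi$-ample if it is a positive multiple of a $\pi$-ample line bundle. An
$\RR$-line bundle is \emph{semiample over $Y$} if it is a finite nonnegative
combination of $\pi$-free line bundles. Note that these conditions are not
local on $Y$.

\begin{defn}\label{def-uniform}
Let $(X,B)$ be an $n$-dimensional klt pair, where $B$ is a $\QQ$-divisor.
For $x\in X$ we put
\[
\nu(x;X,B):=\inf_{\fa}\ \lct_x(X,B;\fa)^n\cdot\dim_{\CC}\cO_{X,x}/\fa,
\]
where $\fa$ runs through the $\fm_x$-primary ideals. We say that $(X,B)$ is
\emph{uniformly klt}, of \emph{type} $(n,I,\nu)$, if $I$ is a positive
integer such that $I(K_X+B)$ is Cartier on all of $X$, and $\nu$ is a
positive number such that $\nu(x;X,B)\geq\nu$ for all $x\in X$.
\end{defn}

The invariant $\nu(x;X,B)$ is a variant of Li's normalized volume \cite{li},
close to the normalized colength of \cite{bl}. Every complex manifold is
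uniformly klt with $B=0$. So is every log smooth klt pair whose coefficients
have a common denominator. An arbitrary klt pair with rational boundary is
uniformly klt on each relatively compact open subset
(Lemma \ref{lem-uniform}). Thus Definition \ref{def-uniform} is only a
condition at infinity, and it is automatic in the setting of \cite{fujino}.

Let $D$ be an $\RR$-line bundle on $X$. A \emph{minimal model} of $D$ is a
$D$-negative bimeromorphic contraction $\phi\colon X\dashrightarrow Z$ over
$Y$ such that $\phi_*D$ is nef over $Y$. It is \emph{good} if $\phi_*D$ is a
semiample $\RR$-line bundle, and \emph{projective} if $Z\to Y$ is projective.

\begin{thm}[Main theorem]\label{thm-main}
Let $\pi\colon X\to Y$ be a projective morphism from a normal complex variety
to an arbitrary complex analytic space. For $1\leq i\leq l$, let $(X,B_i)$ be
a uniformly klt pair and let $A_i$ be a $\pi$-ample $\QQ$-line bundle. Let
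$\mathcal C$ be a rational polytope in
$\{\mu\in\RR^l_{>0}\mid\sum\mu_i=1\}$, and put
\[
D(\mu):=\sum_i\mu_i(K_X+B_i+A_i).
\]
Let $\mathcal E$ be the set of $\mu\in\mathcal C$ such that $D(\mu)$ is
pseudo-effective over $Y$. Then the following hold, with no shrinking of $Y$.
\begin{itemize}
\item[(1)] $\mathcal E$ is a rational polytope.
\item[(2)] There are finitely many bimeromorphic contractions
$\phi_j\colon X\dashrightarrow Z_j$ over $Y$ such that, for every
$\mu\in\mathcal E$, one of them is a projective good minimal model of $D(\mu)$.
\item[(3)] Every $D(\mu)$ with $\mu\in\mathcal E$ has an ample model which is
projective over $Y$, and only finitely many ample models occur.
\item[(4)] If $\mu\in\mathcal E$ is rational, then there is $m>0$ such that
$\bigoplus_{k\geq0}\pi_*\cO_X(kmD(\mu))$ is generated over $\pi_*\cO_X$ by
its part of degree one.
\end{itemize}
\end{thm}

This is a form of Theorems C, E, and F\,(1) of \cite{fujino} in which $W$ is
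replaced by $Y$ and the Stein and noetherian hypotheses disappear. The
minimal model program with scaling takes the following shape.

\begin{thm}[Minimal model program with scaling]\label{thm-mmp}
Let $\pi\colon X\to Y$ be a projective morphism, let $(X,B)$ be uniformly klt
of type $(n,I,\nu)$, and let $L$ be a $\pi$-ample line bundle. Let $\tau$ be
the least $t\geq0$ such that $K_X+B+tL$ is pseudo-effective over $Y$. Then
there is a finite or infinite sequence of bimeromorphic contractions over $Y$
\[
(X,B)=(X_0,B_0)\dashrightarrow(X_1,B_1)\dashrightarrow(X_2,B_2)
\dashrightarrow\cdots,
\]
together with rational numbers $t_1>t_2>\cdots>\tau$, with the following
properties. We put $t_0=\infty$, and $t_{m+1}=\tau$ if the sequence ends with
$X_m$.
\begin{itemize}
\item[(1)] $X_i$ is projective over $Y$ and $(X_i,B_i)$ is uniformly klt.
For $t_{i+1}<t<t_i$, $X_i$ is the ample model of $K_X+B+tL$. For positive $t$
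with $t_{i+1}\leq t<t_i$, it is a good minimal model of $K_X+B+tL$.
\item[(2)] The $i$th step is a diagram $X_{i-1}\to V_i\leftarrow X_i$ of
bimeromorphic morphisms, with $V_i$ projective over $Y$ and $X_i\to V_i$
small, such that $-(K_{X_{i-1}}+B_{i-1})$ and $K_{X_i}+B_i$ are ample over
$V_i$.
\item[(3)] For each $\delta>0$, the numbers $t_i\geq\delta$ lie in a finite
set which depends only on $n$, $I$, $\nu$, and $\delta$.
\item[(4)] If $\tau>0$, then the sequence ends with some $X_m$. There is a
contraction $X_m\to V$, with $V$ projective over $Y$ and $\dim V<n$, such
that $-(K_{X_m}+B_m)$ is ample over $V$.
\end{itemize}
\end{thm}

In particular, for every $t>0$ the program for $K_X+B+tL$ is finite. Over a
one-dimensional base we can also reach $t=0$.

\begin{thm}[Families over Riemann surfaces]\label{thm-curve}
Let $\pi\colon X\to Y$ be a projective surjective morphism from a connected
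complex manifold to a Riemann surface. Let $B$ be an effective $\QQ$-divisor
with simple normal crossing support and $\lfloor B\rfloor=0$, whose
coefficients have a common denominator. Assume that $(F,B|_F)$ has a good
minimal model for the connected components $F$ of all but countably many
fibers. Then the sequence in Theorem \ref{thm-mmp} is finite, and it ends
with a projective good minimal model of $K_X+B$.
\end{thm}

There may be infinitely many singular fibers, and nothing is assumed about
them. The assumption on $F$ holds if $K_F+B|_F$ is big \cite{bchm}. According
to the recent preprints \cite{openai1,openai2}, it holds whenever $K_X+B$ is
pseudo-effective over $Y$. Our proofs do not use these preprints.

One would like Theorem \ref{thm-local} to hold with $W=Y$ as it stands. This
is false.

\begin{thm}[Counterexamples]\label{thm-ex}
There are projective surjective morphisms $\pi\colon X\to Y$, with $\dim X=3$
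and $Y$ a normal Stein variety, and $\pi$-pseudo-effective $\QQ$-line bundles
$D$ of each of the following kinds, such that $D$ has no projective minimal
model.
\begin{itemize}
\item[(1)] $X$ is smooth, $\pi$ is bimeromorphic, and $D=K_X$.
\item[(2)] $\dim Y=2$ and $D=K_X+\Delta$, where $(X,\Delta)$ is log smooth,
$\Delta$ is $\pi$-big, and all the coefficients of $\Delta$ are $2/3$.
\item[(3)] $X$ has Gorenstein canonical singularities and $D=K_X+B+A$, where
$(X,B)$ is klt, $3B$ is Cartier, and $A$ is a $\pi$-ample $\QQ$-line bundle.
\end{itemize}
\end{thm}

By (1) and (2), ampleness cannot be weakened to bigness in Theorem
\ref{thm-main}. By (3), the lower bound on $\nu(x;X,B)$ cannot be dropped. By
(2), Theorem \ref{thm-curve} fails over a base of dimension two.

\begin{rem}\label{rem-scope}
We do not claim that our models are $\QQ$-factorial, and, as in
\cite{lm,eh2}, a step may contract many extremal rays at once. Near any $W$
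satisfying (P), one obtains a $\QQ$-factorial model by a small modification
\cite[Theorem 1.24]{fujino}. We do not know whether Theorem \ref{thm-curve}
holds for all uniformly klt pairs.
\end{rem}

\begin{rem}
The polytope $\mathcal C$ must avoid the boundary of the simplex. Let $X$ be
the blow-up of $Y=\CC^2$ along an infinite discrete set, with exceptional
curves $E_1,E_2,\ldots$, as in \cite[Example 1.4]{fujino}. Put $B_1=B_2=0$,
$A_1=-\frac12\sum E_k$, and $A_2=-\sum kE_k$. Then
$D(\mu)\cdot E_k=-1+\mu_1/2+k\mu_2$, so infinitely many ample models appear
as $\mu_2\to0$.
\end{rem}

\subsection{Outline of the proofs}

Ample models are unique, so they glue. The difficulty is to bound, uniformly
in $y\in Y$, the Cartier indices on the local models and the walls between
them.

Han--Qi--Zhuang \cite{hqz} bounded the Cartier indices in the minimal model
programs of a fixed projective klt pair with big boundary. They transport a
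linear series to the new model in order to bound its local volumes, and then
apply the theorem of Xu--Zhuang \cite[Corollary 1.4]{xz}. See
\cite[Section 5]{hh} for a relative version. We follow this idea. Our bound,
however, must depend only on the type $(n,I,\nu)$, and our germs need not be
algebraic. We therefore prove a weaker form of the theorem of Xu--Zhuang
directly for analytic germs. The walls are then bounded by using the lengths
of extremal rays on a suitable side of each wall.

For Theorem \ref{thm-curve}, we show that all the germs of $\pi$ are pulled
back from finitely many algebraic families over smooth bases. Comparing with
an algebraic family in this way is in the spirit of \cite{knx}, and the
extension argument which we need is adapted from \cite{hmx1}.

The paper is arranged as follows. Section \ref{sec2} lists the local results
which we use. Sections \ref{sec3} and \ref{sec4} bound the Cartier indices.
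In Section \ref{sec5} we construct the global models, and in Section
\ref{sec6} we deduce Theorems \ref{thm-main} and \ref{thm-mmp}. Theorem
\ref{thm-curve} is proved in Section \ref{sec7}, and Theorem \ref{thm-ex} in
Section \ref{sec8}.

\section{Preliminaries}\label{sec2}

We use the terminology of \cite{fujino} and \cite{km}. Complex spaces are
Hausdorff and second-countable, and varieties are reduced and irreducible.
When we work \emph{over a point} $y\in Y$, we take $W=\{y\}$ and shrink $Y$
freely to Stein neighborhoods of $y$. Then (P) holds, and line bundles are
represented by divisors. Such shrinking is used only to verify local
statements.

\begin{say}[Contractions]\label{say-contr}
Let $\phi\colon X\dashrightarrow Z$ be a bimeromorphic contraction of normal
varieties which are locally projective over $Y$. Let $p\colon U\to X$ and
$q\colon U\to Z$ be a common resolution, taken locally over $Y$. If $\phi_*D$
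is $\RR$-Cartier, we put
\[
N_\phi(D):=p^*D-q^*\phi_*D .
\]
This $q$-exceptional divisor depends linearly on $D$. The map $\phi$ is
\emph{$D$-nonpositive} if $N_\phi(D)\geq0$. It is \emph{$D$-negative} if, in
addition, $\Supp N_\phi(D)$ contains the strict transform of every
$\phi$-exceptional divisor.

If $L$ is nef over $Y$ and $\phi_*L$ is $\QQ$-Cartier, then
$-N_\phi(L)\geq0$ by the negativity lemma. If $L$ is ample over $Y$, then
$\Supp N_\phi(L)$ contains the strict transform $E$ of every
$\phi$-exceptional divisor. Indeed, a $q$-contracted curve $C\subset E$
through a general point of $E$ satisfies $-N_\phi(L)\cdot C=-p^*L\cdot C<0$.

Globally, the transform $\phi_*L$ of a line bundle is a reflexive sheaf of
rank one. It defines a $\QQ$-line bundle when it is $\QQ$-Cartier and its
local Cartier indices are bounded on $Z$.
\end{say}

\begin{say}[Results from \cite{fujino}]\label{say-fujino}
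Let $\pi\colon X\to Y$ be projective with $\dim X=n$. We work over a point
$y$.
\begin{itemize}
\item[(F1)] If $(X,\Delta)$ is divisorial log terminal, $D$ is Cartier, and
$D-(K_X+\Delta)$ is $\pi$-ample, then $R^i\pi_*\cO_X(D)=0$ for $i>0$
(Theorem 5.2).
\item[(F2)] There is $m(n)>0$ with the following property. If $(X,\Delta)$ is
klt, $D$ is a $\pi$-nef Cartier divisor, and $D-(K_X+\Delta)$ is $\pi$-ample,
then $m(n)D$ is $\pi$-free (Theorem 6.4).
\item[(F3)] For a klt pair $(X,\Delta)$, the cone and contraction theorem
holds for $\NE(X/Y;y)$. Every negative extremal ray contains a curve $C$ with
$-(K_X+\Delta)\cdot C\leq2n$ (Theorems 7.2 and 9.2). Suppose that $H\geq0$,
that $(X,\Delta+H)$ is klt, and that $1$ is the least $t\geq 0$ for which
$K_X+\Delta+tH$ is nef over $y$. Then $K_X+\Delta+H$ is trivial on some
$(K_X+\Delta)$-negative extremal ray (Theorem 22.3).
\item[(F4)] Let $(X,\Delta)$ be klt and $\QQ$-factorial over $y$. Flips
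exist, and they preserve $\QQ$-factoriality over $y$ and the relative Picard
number (Theorem 17.9). If $\Delta$ is a $\pi$-big $\QQ$-divisor, then a
minimal model program with scaling terminates and the log canonical ring is
finitely generated (Theorems 1.7 and 1.8).
\item[(F5)] Let $\Delta$ vary in a rational polytope of klt boundaries, all
containing a fixed general $\pi$-ample $\QQ$-divisor. There are finitely many
bimeromorphic contractions $\phi\colon X\dashrightarrow X'$, with $X'$
projective and $\QQ$-factorial over $y$, such that each pseudo-effective
$K_X+\Delta$ has one of them as a log terminal model (Lemma 18.2). The set of
$\Delta$ such that $\phi$ is $(K_X+\Delta)$-nonpositive and
$\phi_*(K_X+\Delta)$ is nef over $y$ is a rational polytope (Corollary
11.19). For such $\Delta$, the divisor $\phi_*(K_X+\Delta)$ is semiample over
a neighborhood of $y$ (Lemma 11.16).
\end{itemize}
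\end{say}

We also need the connectedness lemma of Koll\'ar and Shokurov. The proof of
\cite[Theorem 5.48]{km} uses only the relative Kawamata--Viehweg vanishing
theorem, which holds in our setting by \cite[Theorem 5.1]{fujino}.

\begin{lem}[Connectedness]\label{lem-conn}
Let $f\colon U\to X$ be a projective bimeromorphic morphism from a manifold
to a normal variety. Let $\Theta$ be an $\RR$-divisor with simple normal
crossing support such that $f_*\Theta\geq0$ and $-(K_U+\Theta)$ is $f$-nef.
Then $\Supp\Theta^{\geq1}\cap f^{-1}(x)$ is connected for every $x\in X$.
\end{lem}

\section{Cartier indices on analytic klt germs}\label{sec3}

In this section, $(X,B,x)$ is an analytic klt germ of dimension $n\geq1$, and
$B$ is a $\QQ$-divisor. Its local ring is $(R,\fm)$. We write
$\lct(\fa)=\lct_x(X,B;\fa)$ and $\ell(\fa)=\dim_\CC R/\fa$, with $\lct(0)=0$
and $\lct(R)=\infty$.

The first lemma is the part of the summation formula of Musta\c t\u a and
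Takagi \cite{mustata,takagi} which we need.

\begin{lem}\label{lem-sum}
Let $\fa_1,\ldots,\fa_k$ be nonzero ideals such that
$(X,B,(\fa_1+\cdots+\fa_k)^t)$ is klt at $x$. Then there are $s_i\geq0$ with
$\sum s_i=t$ such that $(X,B,\fa_1^{s_1}\cdots\fa_k^{s_k})$ is klt at $x$.
\end{lem}

\begin{proof}
By induction, it is enough to treat two ideals in the presence of an extra
formal product $\fc$ of ideals with nonnegative exponents. So assume that
$(X,B,\fc\cdot(\fa_1+\fa_2)^t)$ is klt at $x$. Take a log resolution
$f\colon U\to X$ of $B$ and all these ideals. Write
\[
(\fa_1+\fa_2)\cO_U=\cO_U(-E),\qquad \fa_i\cO_U=\cO_U(-E-E_i).
\]
Then $E_1$ and $E_2$ are effective and disjoint. Let $\Theta$ be the crepant
boundary of the given triple on $U$. Its coefficients are less than one. The
crepant boundary of $(X,B,\fc\cdot\fa_1^s\fa_2^{t-s})$ is
$\Theta_s=\Theta+sE_1+(t-s)E_2$, and Lemma \ref{lem-conn} applies to it.

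Let $J_i$ be the set of $s\in[0,t]$ such that some component of $E_i$ meeting
$f^{-1}(x)$ has coefficient at least one in $\Theta_s$. The sets $J_i$ are
closed, $0\notin J_1$, and $t\notin J_2$. They are disjoint by Lemma
\ref{lem-conn}. Hence they do not cover $[0,t]$.
\end{proof}

The second lemma uses a degeneration from nearby smooth points, as in
\cite[Appendix A]{lx}.

\begin{lem}\label{lem-degen}
For each integer $m\geq1$, there is an $\fm$-primary ideal $\fa$ with
$\ell(\fa)=\binom{m+n-1}{n}$ and $\lct(\fa)\leq n/m$.
\end{lem}

\begin{proof}
Choose a holomorphic map $\gamma$ from a disc $\DD$ to $X$ with
$\gamma(0)=x$, which sends $\DD\setminus\{0\}$ into the smooth locus of
$X\setminus\Supp B$. Let $\Gamma\subset X\times\DD$ be its graph. Let
$\cO/\mathcal J$ be the quotient of $\cO/\mathcal I_\Gamma^m$ by its
$\cO_\DD$-torsion. It is a free $\cO_\DD$-module of rank $\binom{m+n-1}{n}$.
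So the restriction $\fa$ of $\mathcal J$ to $S=X\times\{0\}$ has the required
colength.

Let $\Theta$ be the crepant boundary of
$(X\times\DD,S+B\times\DD,\mathcal J^{n/m})$ on a high log resolution. The
strict transform $S'$ of $S$ has coefficient one in $\Theta$. So does the
divisor obtained by blowing up $\Gamma$ at its general point. Both meet the
fiber over $(x,0)$. By Lemma \ref{lem-conn}, $S'$ meets another component of
$\Theta^{\geq1}$ in that fiber. Adjunction to $S'$ shows that
$(X,B,\fa^{n/m})$ is not klt at $x$.
\end{proof}

The case $m=1$ gives $\lct(\fm)\leq n$. With Lemma \ref{lem-sum}, we obtain
\begin{equation}\label{eq-subadd}
\lct(\fa+\fm^k)\leq\lct(\fa)+n/k
\end{equation}
for every ideal $\fa$ and every $k\geq1$.

We come to the main result of this section. For algebraic germs, a sharp
bound is given in \cite[Corollary 1.4]{xz}. The use of the summation formula
to average two valuations comes from that paper.

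\begin{thm}\label{thm-index}
Let $\alpha$ and $\beta$ be positive numbers such that
\[
\lct(\fb)^{-1}\leq\alpha\,\ell(\fb)^{1/n}+\beta
\]
for every $\fm$-primary ideal $\fb$. Then the Cartier index $r$ of any
$\QQ$-Cartier Weil divisor on the germ $(X,x)$ satisfies
$r\leq4(3n\alpha)^n/n!$.
\end{thm}

\begin{proof}
Let $(\widetilde X,\widetilde B,\widetilde x)$ be the index one cover of the
divisor. It is a klt germ, the cover is \'etale in codimension one, and
pulling back an ideal does not change its log canonical threshold
\cite[5.19 and 5.20]{km}. The cyclic group $G$ of order $r$ acts on its local
ring $(\widetilde R,\widetilde\fm)$, with eigenspace decomposition
$\widetilde R=\bigoplus_{i=0}^{r-1}R_i$ and $R_0=R$. Fix nonzero elements
$\sigma_i\in R_i$, and $c_0>0$ such that $\lct(\sigma_i)\geq1/c_0$ for all $i$.

\setcounter{step}{0}
\begin{step}
Fix an integer $T>3c_0$. By Lemma \ref{lem-degen}, there is an ideal
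$\fa\subset\widetilde R$ of colength $N=\binom{nT+n-1}{n}$ with
$\lct(\fa)\leq1/T$. The ideal $J=\widetilde\fm^N$ is $G$-stable and is
contained in $\fa$.

Let $\mathcal V$ be the set of valuations $v=\ord_E/A(E)$ with $v(J)\geq T$.
Here $E$ is a prime divisor over $\widetilde X$ with center $\widetilde x$,
and $A(E)\in\QQ_{>0}$ is its log discrepancy with respect to
$(\widetilde X,\widetilde B)$. For $v\in\mathcal V$, the function
$\min\{v,T\}$ defines a filtration of the finite-dimensional space
$\widetilde R/J$. Put
\[
Q(v):=\min\sum_j\bigl(T-\min\{v(f_j),T\}\bigr)^2,
\]
where $(f_j)$ runs through the bases of $\widetilde R/J$. The minimum is
attained by every basis compatible with the filtration. We call the numbers
$\min\{v(f_j),T\}$ for such a basis the \emph{weights} of $v$. The group $G$
acts on $\mathcal V$ and preserves the weights.

A divisor computing $\lct(\fa)$ gives $v_0\in\mathcal V$ with
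$v_0(\fa)\geq T$. Therefore $Q_0:=\inf_{\mathcal V}Q\leq NT^2$.
\end{step}

\begin{step}
Let $v,v'\in\mathcal V$. Choose $f_j\in\widetilde R$ which form a basis of
$\widetilde R/J$ compatible with both filtrations, with weights $c_j$ and
$c'_j$. We claim that
\begin{equation}\label{eq-par}
\frac14\sum_j(c_j-c'_j)^2\leq\frac{Q(v)+Q(v')}2-Q_0 .
\end{equation}
Consider the finite list of pairs $(h_i,d_i)$ which consists of the pairs
$(f_j,(c_j+c'_j)/2)$ with $c_j+c'_j>0$, and of the pairs $(h,T)$ with $h$ in
a set of nonzero generators of $J$. Then $v(h_i)+v'(h_i)\geq2d_i$. Take $M>0$
such that all $M/d_i$ are integers, and let $\fc$ be the
$\widetilde\fm$-primary ideal generated by the elements $h_i^{M/d_i}$.

Suppose that $\lct(\fc)>1/M$. By Lemma \ref{lem-sum}, there are $s_i\geq0$
with $\sum s_i=1$ such that
$(\widetilde X,\widetilde B+\sum(s_i/d_i)\ddiv h_i)$ is klt. Then
$\sum s_iv(h_i)/d_i<1$, and similarly for $v'$. Adding these two inequalities
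gives $2<2$. So $\lct(\fc)\leq1/M$.

A divisor computing $\lct(\fc)$ now gives $u\in\mathcal V$ with
$u(h_i)\geq d_i$ for all $i$. Thus
$Q_0\leq Q(u)\leq\sum_j(T-(c_j+c'_j)/2)^2$, which is \eqref{eq-par}.
\end{step}

\begin{step}
Let $\eta>0$ be small in terms of $T$ and $\dim\widetilde R/J$, and take
$v\in\mathcal V$ with $Q(v)\leq Q_0+\eta^2$. There is $t\in[T/3,T/2]$ whose
distance from every weight of $v$ exceeds $2\eta$. Apply \eqref{eq-par} to
$v$ and $v'=gv$ for $g\in G$. We get $|c_j-c'_j|\leq2\eta$, so $c_j\geq t$ if
and only if $c'_j\geq t$. Hence the ideal
$\mathfrak v=\{f\in\widetilde R\mid v(f)\geq t\}$ is $G$-stable. Moreover,
\[
\ell(\mathfrak v)\cdot(T/2)^2\leq Q(v)\leq NT^2+\eta^2,
\]
so $\ell(\mathfrak v)\leq4N$.

Since $\mathfrak v=\bigoplus_i(\mathfrak v\cap R_i)$, there is $i$ such that
the ideal $\fb=\{f\in R\mid\sigma_if\in\mathfrak v\}$ has colength at most
$4N/r$. We have $v(\fb)\geq t-v(\sigma_i)\geq T/3-c_0>0$. So $\fb$ is
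$\fm$-primary, and
\[
T/3-c_0\leq\lct(\fb)^{-1}\leq\alpha(4N/r)^{1/n}+\beta .
\]
\end{step}
Divide by $T$ and let $T\to\infty$. Since $N/T^n\to n^n/n!$, we obtain the
asserted bound.
\end{proof}

\section{Uniformly klt pairs}\label{sec4}

In this section, we carry the bound in Definition \ref{def-uniform} over to
other models. For a projective morphism $\pi\colon X\to Y$, we say that a
line bundle $H$ is \emph{separating} if $H$ and all the sheaves
$\fm_z\otimes H$, $z\in X$, are $\pi$-generated. This is another way of
saying that $H$ is $\pi$-very ample.

\begin{lem}\label{lem-va}
Let $(X,B)$ be an $n$-dimensional klt pair such that $I(K_X+B)$ is Cartier,
and let $L$ be a $\pi$-ample line bundle. Then $K_X+B+2nL$ is nef over $Y$.
If $h=(n+1)m(n)I$, then $H=h(K_X+B+(2n+1)L)$ is separating.
\end{lem}

\begin{proof}
The first assertion follows from (F3). So
$M=m(n)I(K_X+B+(2n+1)L)$ is $\pi$-ample, and it is $\pi$-free by (F2). By
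(F1), $R^i\pi_*\cO_X(jM)=0$ for $i,j\geq1$. Since $jM$ is $\pi$-free, the
same vanishing holds for $\fm_z\otimes\cO_X(jM)$. Hence $\fm_z\otimes H$ is
$0$-regular with respect to $M$. It is therefore $\pi$-generated, by the
relative form of Castelnuovo--Mumford regularity
\cite[Example 1.8.24]{laz}.
\end{proof}

\begin{lem}\label{lem-comp}
We work over $y\in Y$. Let $(X,B)$ and $(X',B')$ be $n$-dimensional klt pairs
with rational boundaries, projective over $Y$, with a common resolution
$p\colon U\to X$, $q\colon U\to X'$. Write
\[
K_U+\Gamma=p^*(K_X+B),\qquad K_U+\Gamma'=q^*(K_{X'}+B').
\]
Let $H$ be a separating Cartier divisor on $X$ and let $H'$ be a
$\QQ$-Cartier divisor on $X'$. Assume that $G:=q^*H'-p^*H$ is effective, that
$\Gamma'+G/c\leq\Gamma$ for some $c\geq1$, and that $\nu(z;X,B)\geq\nu>0$ for
every $z$ over $y$.

Let $x\in X'$ be a point over $y$ at which $k_0H'$ is Cartier. Then every
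$\fm_x$-primary ideal $\fb$ satisfies
\[
\lct_x(X',B';\fb)^{-1}\leq c(n+1)\nu^{-1/n}\ell(\fb)^{1/n}+ck_0 .
\]
\end{lem}

\begin{proof}
Let $k$ be the least multiple of $k_0$ with
$k\geq(n+1)(\ell(\fb)/\nu)^{1/n}$, and put $V=(\pi_*\cO_X(kH))_y$. We view
$s\in V$ as a meromorphic function. Then
\begin{equation}\label{eq-transfer}
q^*(\ddiv s+kH')=p^*(\ddiv s+kH)+kG\geq0 .
\end{equation}
So a trivialization of $kH'$ at $x$ gives a linear map $V\to\cO_{X',x}$. The
preimage $V'$ of $\fb$ has codimension at most $\ell(\fb)$ in $V$.

Let $w\in q^{-1}(x)$ and $z=p(w)$. Trivialize $H$ at $z$, and let
$\fa\subset\cO_{X,z}$ be the ideal generated by $V'$. Since $H$ is
separating, $V\to\cO_{X,z}/\fm_z^k$ is surjective. Hence
$\ell(\fa+\fm_z^k)\leq\ell(\fb)$. By \eqref{eq-subadd},
\[
\lct_z(X,B;\fa)\geq(\nu/\ell(\fb))^{1/n}-n/k\geq1/k .
\]
Thus $(U,\Gamma,\fa^{1/k})$ is sub log canonical near $w$. By
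\eqref{eq-transfer}, $\fb\cO_U\supset\fa\cdot\cO_U(-kG)$ near $w$. Since
$\Gamma'+G/c\leq\Gamma$ and $c\geq1$, the triple $(U,\Gamma',\fb^{1/(ck)})$
is sub log canonical near $w$. This holds for all $w\in q^{-1}(x)$, so
$\lct_x(X',B';\fb)\geq1/(ck)$.
\end{proof}

\begin{lem}\label{lem-uniform}
\begin{itemize}
\item[(1)] If $X$ is a manifold and $(X,\frac1{1-\varepsilon}B)$ is log
canonical for some $0<\varepsilon<1$, then $\nu(x;X,B)\geq\varepsilon^n/n!$.
\item[(2)] A rational convex combination of finitely many uniformly klt
boundaries is uniformly klt.
\item[(3)] A klt pair with rational boundary is uniformly klt on every
relatively compact open subset.
\end{itemize}
\end{lem}

\begin{proof}
(1) If $\fa$ has order $d$ at $x$, then $\lct_x(X,0;\fa)\geq1/d$ and
$\ell(\fa)\geq d^n/n!$. By convexity, $\lct_x(X,B;\fa)\geq\varepsilon/d$.

(2) The threshold of an ideal for the combination is at least the least of
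its thresholds for the given boundaries.

(3) Call the pair $(X',B')$. The question is local, so we may take a
projective log resolution $q\colon U\to X'$ with an effective exceptional
divisor $E$ such that $-E$ is $q$-very ample. Apply Lemma \ref{lem-comp} with
$Y=X'$, $X=U$, $H=-E$, $H'=0$, and $k_0=1$. For $B$ we take the positive part
of $\Gamma'+E/c$, with $c$ a large integer. The number $\nu$ is provided by
(1). We get $\lct(\fb)^{-1}\leq\alpha\ell(\fb)^{1/n}+\beta$, with $\alpha$
and $\beta$ independent of $x$. Hence $\nu(x;X',B')\geq(\alpha+\beta)^{-n}$.
\end{proof}

\begin{thm}\label{thm-unifindex}
Fix $(n,I,\nu)$ and $\delta>0$. There are an integer $r>0$ and a number
$\nu'>0$ with the following property.

Let $(X,B)$ be uniformly klt of type $(n,I,\nu)$ and projective over $Y$. Let
$L_1,\ldots,L_k$ be line bundles ample over $Y$, and let
$D=K_X+B+\sum a_jL_j$ with real numbers $a_j\geq\delta$. Over a point $y$,
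let $\phi\colon X\dashrightarrow X'$ be a $D$-nonpositive bimeromorphic
contraction with $X'$ projective over $Y$. Put $B'=\phi_*B$, and assume that
$K_{X'}+B'$ and all $\phi_*L_j$ are $\QQ$-Cartier.

Then, at every $x\in X'$ over $y$, the pair $(X',B')$ is klt,
$\nu(x;X',B')\geq\nu'$, and $rE$ is Cartier for every $\QQ$-Cartier Weil
divisor $E$.
\end{thm}

\begin{proof}
We use the notation of Lemma \ref{lem-comp}. Put $G_j=-N_\phi(L_j)\geq0$.
Since $N_\phi(K_X+B)=\Gamma-\Gamma'$, the inequality $N_\phi(D)\geq0$ says
that
\[
\Gamma-\Gamma'\geq\sum a_jG_j\geq\delta G_1\geq0 .
\]
In particular, $(X',B')$ is klt. Take $H=h(K_X+B+(2n+1)L_1)$ as in Lemma
\ref{lem-va}, and put $H'=\phi_*H$. Since $H$ is nef,
\[
0\leq G=h\bigl(\Gamma'-\Gamma+(2n+1)G_1\bigr)
\leq\frac{h(2n+1)}{\delta}(\Gamma-\Gamma').
\]
So Lemma \ref{lem-comp} applies with $c=\max\{1,h(2n+1)/\delta\}$. We do not
know $k_0$ yet, but it enters only the constant $\beta$ of Theorem
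\ref{thm-index}. That theorem therefore gives $r$ in terms of $n$, $c$, and
$\nu$. Applying Lemma \ref{lem-comp} again with $k_0=r$, we get $\nu'$ as in
the proof of Lemma \ref{lem-uniform}\,(3).
\end{proof}

\section{Finiteness of models}\label{sec5}

In this section, $\pi\colon X\to Y$ is projective, $(X,B)$ is uniformly klt
of type $(n,I,\nu)$, and $L_1,\ldots,L_k$ are $\pi$-ample line bundles. We
fix a rational number $0<\delta<1$ and put
\[
\Omega:=(\delta,1/\delta)^k,\qquad D(a):=K_X+B+\sum_ja_jL_j .
\]
By the Stein factorization, we may assume that $Y$ is a normal variety and
that $\pi_*\cO_X=\cO_Y$. Direct images of line bundles are then torsion-free.
So bigness and pseudo-effectivity of $D(a)$ over a neighborhood of $y$ do not
depend on $y$.

Let $\mathcal E\subset\Omega$ be the set where $D(a)$ is pseudo-effective.
Inside $\Omega$, it is closed and is stable under increasing the coordinates.
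So it is the closure in $\Omega$ of its interior. For a finite set
$\mathcal H$ of affine hyperplanes, a \emph{cell} is a connected component of
the complement of their union in $\Omega$.

\begin{thm}\label{thm-box}
There is a finite set $\mathcal H$ of rational affine hyperplanes, depending
only on $n$, $I$, $\nu$, $k$, and $\delta$, such that $\mathcal E$ is a union
of closures in $\Omega$ of cells. For each cell $\sigma\subset\mathcal E$,
there is a bimeromorphic contraction $\psi\colon X\dashrightarrow Z_\sigma$
over $Y$ with the following properties.
\begin{itemize}
\item[(1)] $Z_\sigma$ is projective over $Y$, the pair $(Z_\sigma,\psi_*B)$
is uniformly klt, and each $\psi_*L_j$ is a $\QQ$-line bundle.
\item[(2)] For $a\in\overline\sigma$, the map $\psi$ is $D(a)$-nonpositive
and $\psi_*D(a)$ is semiample over $Y$. For $a\in\sigma$, it is the ample
model of $D(a)$.
\item[(3)] If $a+u\in\overline\sigma$ for some nonzero $u\in\RR^k_{\geq0}$,
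then $\psi$ is $D(a)$-negative.
\end{itemize}
\end{thm}

\begin{proof}
Let $r$ be as in Theorem \ref{thm-unifindex}. We define $\mathcal H$ to be
the set of hyperplanes
\[
c_0+\sum_{j=1}^kc_ja_j=0\qquad\text{with}\quad
c_j\in\tfrac1{rI}\mathbb Z\quad\text{and}\quad|c_j|\leq2n/\delta
\quad(0\leq j\leq k).
\]
In Steps \ref{b1}--\ref{b3}, we work over a point $y$.

\setcounter{step}{0}
\begin{step}\label{b1}
Choose general effective $\QQ$-divisors $\Lambda_j\sim_\QQ L_j$ such that
$\Delta(a)=B+\sum a_j\Lambda_j$ is a klt boundary for every
$a\in\overline\Omega$. For each of the maps
$\phi\colon X\dashrightarrow X'$ in (F5), we get a rational polytope
\[
\mathcal W_\phi=\{a\in\overline\Omega\mid
\text{$q^*\phi_*D(a)$ is nef over $y$ and $q^*\phi_*D(a)\leq p^*D(a)$}\}.
\]
We call it a \emph{tile} if it has dimension $k$. The union of the tiles
meets $\Omega$ exactly in $\mathcal E$.

If $a\in\mathcal W_\phi\cap\mathcal W_{\phi'}$, then the pull-backs of
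$\phi_*D(a)$ and $\phi'_*D(a)$ to a common resolution agree, by the
negativity lemma. Both are affine functions of $a$. Hence two tiles whose
interiors meet are equal.
\end{step}

\begin{step}\label{b2}
Let $\Phi$ be a facet of a tile $\mathcal W$, with
$\Phi\cap\Omega\neq\emptyset$. We show that the hyperplane $\Pi$ spanned by
$\Phi$ is defined by an extremal ray on some model.

Take $a\in\Phi\cap\Omega$ which lies on no other hyperplane spanned by a
facet of a tile. Take $u\in\RR^k_{>0}$ not parallel to $\Pi$. There is a tile
$\mathcal W_\phi$ containing $a+\varepsilon u$ for all small
$\varepsilon\geq0$. If $a$ were interior to $\mathcal W_\phi$, then Step
\ref{b1} would give $\mathcal W_\phi=\mathcal W$, which is absurd. So
$\mathcal W_\phi$ coincides near $a$ with a half-space bounded by $\Pi$, and
$a-\varepsilon u\notin\mathcal W_\phi$ for small $\varepsilon>0$.

We denote transforms on $X'$ by a prime. By \ref{say-contr}, we have
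$N_\phi(D(a-\varepsilon u))\geq N_\phi(D(a))\geq0$. So it is the nefness of
$D'(a-\varepsilon u)$ which fails. The pair $(X',\Delta'(a))$ is klt. By
(F3), there is an extremal ray $R$ of $\NE(X'/Y;y)$ with
\[
D'(a)\cdot R=0,\qquad\Bigl(\sum u_jL'_j\Bigr)\cdot R>0 .
\]
For a curve $C$ spanning $R$, the affine function $b\mapsto D'(b)\cdot C$ is
nonconstant, is nonnegative on $\mathcal W_\phi$, and vanishes at $a$. So it
defines $\Pi$.
\end{step}

\begin{step}\label{b3}
We show that $\Pi\in\mathcal H$. Put
\[
P=\sum_ja_j\max\{L'_j\cdot C,0\},\qquad
N=\sum_ja_j\max\{-L'_j\cdot C,0\}.
\]
Then $P>0$ and $(K_{X'}+B')\cdot C=N-P$. Let $\Theta$ be the sum of $B'$ and
of those $a_j\Lambda'_j$ for which $L'_j\cdot C\leq0$. Since $X'$ is
$\QQ$-factorial over $y$ and $\Theta\leq\Delta'(a)$, the pair $(X',\Theta)$
is klt. Moreover, $(K_{X'}+\Theta)\cdot C=-P$. By (F3), we can choose $C$ so
that $P\leq2n$.

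Assume first that $N\leq P$. Then $|(K_{X'}+B')\cdot C|\leq2n$ and
$|L'_j\cdot C|\leq2n/\delta$. By Theorem \ref{thm-unifindex}, these
intersection numbers lie in $\frac1{rI}\mathbb Z$. So $\Pi\in\mathcal H$.

Assume next that $N>P$. Then $L'_j\cdot R<0$ for some $j$. A multiple of
$L'_j$ has no fixed divisor, so the contraction of $R$ is small. Let
$X'\dashrightarrow X^+$ be its $(K_{X'}+\Theta)$-flip. By (F4), $X^+$ is
$\QQ$-factorial over $y$, and the flipped curves span an extremal ray $R^+$.
Every divisor on $X'$ is $\RR$-linearly equivalent to the sum of a multiple
of $K_{X'}+\Theta$ and a pull-back from the base of the contraction. Hence,
for a curve $C^+$ spanning $R^+$, there is $c>0$ such that
\[
E^+\cdot C^+=-c\,E\cdot C
\]
for every divisor $E$ on $X'$ with transform $E^+$. In particular, $R^+$ also
defines $\Pi$. The divisor $D'(a)$ is itself a pull-back. So
$X\dashrightarrow X^+$ is $D(a)$-nonpositive, and $(X^+,\Delta^+(a))$ is klt.
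On $X^+$, the numbers corresponding to $P$ and $N$ are $cN$ and $cP$,
respectively. Thus the first case applies to $X^+$, and $\Pi\in\mathcal H$.
\end{step}

\begin{step}\label{b4}
By Step \ref{b3}, each cell is either contained in a tile or disjoint from
all the tiles. This proves the assertion on $\mathcal E$.

Fix a cell $\sigma\subset\mathcal E$. Given $y$, choose a tile
$\mathcal W_\phi\supset\overline\sigma$. By (F5), the divisors $D'(b)$, where
$b$ runs through the vertices of $\overline\sigma$, are semiample over a
neighborhood of $y$. Let $X'\to Z$ be the contraction defined by their sum.
Each of them is $\QQ$-linearly equivalent to a pull-back from $Z$. Since the
vertices affinely span $\RR^k$, the same holds for $K_{X'}+B'$ and for all
$L'_j$.

A point $a\in\sigma$ is a convex combination of all the vertices with
positive coefficients. So $Z$ is the ample model of $D(a)$. Since $D(a)$ is
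big, $X'\to Z$ is bimeromorphic. By the uniqueness of ample models, the
spaces $Z$ for the various $y$ glue to a bimeromorphic contraction
$\psi\colon X\dashrightarrow Z_\sigma$ over $Y$.

Theorem \ref{thm-unifindex} applies to $\psi$ over every point. Therefore
$rI(K_{Z_\sigma}+\psi_*B)$ and $r\psi_*L_j$ are line bundles on all of
$Z_\sigma$, and $(Z_\sigma,\psi_*B)$ is uniformly klt. For rational
$a\in\sigma$, a multiple of $\psi_*D(a)$ is a line bundle ample over $Y$.
This proves (1).

Let $b\in\overline\sigma$ be rational, and let $e>0$ be an integer such that
$M=e\psi_*D(b)$ is a line bundle. Over any point $y$, the boundary
$\psi_*\Delta(b)$ is klt and big. So it is $\QQ$-linearly equivalent to the
sum of a klt boundary $\Xi$ and an ample $\QQ$-divisor. Then
\begin{equation}\label{eq-ample}
\text{$jM-(K_{Z_\sigma}+\Xi)$ is ample near $y$ for every $j\geq1$.}
\end{equation}
By (F2), $m(n)M$ is free over all of $Y$. Applying this to the vertices of
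$\overline\sigma$, we get (2).

Finally, $N_\psi(D(a))=N_\psi(D(a+u))-\sum u_jN_\psi(L_j)$. So (3) follows
from \ref{say-contr}.
\end{step}
This completes the proof.
\end{proof}

\begin{rem}\label{rem-faces}
Let $a$ lie in the relative interior of a face of $\overline\sigma$. Then the
ample model of $D(a)$ is the contraction of $Z_\sigma$ defined by the sum of
the free line bundles attached to the vertices of that face. So it depends
only on the face, and it is projective over $Y$.
\end{rem}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-mmp}}\label{sec6}

We first reduce Theorem \ref{thm-main} to the case of a fixed boundary. Some
care is needed, because over a noncompact base a small perturbation of an
ample $\QQ$-line bundle need not be ample.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $A=\sum A_i$. By Lemma \ref{lem-va}, there is an integer $c>0$ such that
all $H_i:=K_X+B_i+A_i+cA$ are $\pi$-ample. Fix $\mu^*\in\mathcal C$. Choose a
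rational number $0<\theta<1$ with $c\theta/(1-\theta)<\min_i\mu_i^*$. Then
choose a rational point $\mu^0$ of the simplex, so close to $\mu^*$ that
$c\theta/(1-\theta)<\min_i\mu^0_i$ and that
\[
\lambda(\mu):=\bigl(\mu-(1-\theta)\mu^0\bigr)/\theta
\]
has positive coordinates at $\mu=\mu^*$. Put
\[
B=\sum\mu_i^0B_i,\qquad
H_0=\sum\Bigl(\mu^0_i-\frac{c\theta}{1-\theta}\Bigr)A_i .
\]
Then $H_0$ is $\pi$-ample, and $(X,B)$ is uniformly klt by Lemma
\ref{lem-uniform}\,(2). Since $\sum\lambda_i(\mu)=1$, we have
\[
\frac{D(\mu)}{1-\theta}
=K_X+B+H_0+\sum_{i=1}^l\frac{\theta\lambda_i(\mu)}{1-\theta}H_i .
\]
Each of $H_0,\ldots,H_l$ is a positive rational multiple of a $\pi$-ample
line bundle. So, near $\mu^*$ and up to the factor $1-\theta$, our family is
the pull-back of a family as in Section \ref{sec5} by a rational affine map
into some box $\Omega$. By compactness, $\mathcal C$ is covered by finitely
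many rational polytopes on which we have such a description.

By Theorem \ref{thm-box}, $\mathcal E$ is a finite union of rational
polytopes. It is convex, so (1) follows. Let $a\in\Omega$ be a
pseudo-effective parameter, and take a general $u$ with positive coordinates.
Then $a+\varepsilon u$ lies in one cell $\sigma$ for all small
$\varepsilon>0$. By Theorem \ref{thm-box}, $Z_\sigma$ is a projective good
minimal model for the parameter $a$. This proves (2), and (3) follows from
Remark \ref{rem-faces}.

For (4), let $M$ be a free line bundle on $Z_\sigma$ which is a multiple of
$\psi_*D(\mu)$ and satisfies \eqref{eq-ample}. Let $g\colon Z_\sigma\to V$ be
the associated contraction. Then $M=g^*M_V$, where $M_V$ is ample and free
over $Y$. By (F1), the higher direct images of $jM$ vanish, both on $V$ and
on $Y$, for all $j\geq1$. So those of $jM_V$ on $Y$ vanish, and $(n+1)M_V$ is
$0$-regular with respect to $M_V$. Hence the relative section ring of
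$(n+1)M_V$ is generated in degree one. It is the relative section ring of a
multiple of $D(\mu)$, because $\psi$ is $D(\mu)$-nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mmp}]
Put $D_t=K_X+B+tL$. It is $\pi$-ample for $t>2n$. Apply Theorem \ref{thm-box}
with $k=1$ and with all small $\delta$. Let $t_1>t_2>\cdots$ be the points of
$(\tau,\infty)$ near which the ample model of $D_t$ is not constant. Those in
$(\delta,1/\delta)$ belong to $\mathcal H$. This gives (3). Let $X_i$ be the
ample model on $(t_{i+1},t_i)$. Then (1) follows from Theorem \ref{thm-box}.

Let $V_i$ be the ample model of the big divisor $D_{t_i}$. By Remark
\ref{rem-faces}, it is projective over $Y$, and there are morphisms
$X_{i-1}\to V_i\leftarrow X_i$. The transforms of $D_{t_i}$ are trivial over
$V_i$. Hence, over $V_i$, the transform of $L$ is ample on $X_{i-1}$ and
anti-ample on $X_i$. The transform of $K_X+B$ has the opposite signs. A
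multiple of the transform of $L$ on $X_i$ has no fixed divisor, locally over
$Y$. So $X_i\to V_i$ is small. This proves (2).

If $\tau>0$, the sequence is finite by (3). Since $D_\tau$ is not big, its
ample model $V$ has dimension less than $n$. As above, $-(K_{X_m}+B_m)$ is
ample over $V$.
\end{proof}

\section{Families over Riemann surfaces}\label{sec7}

We begin with a relative form of the invariance of log plurigenera. Its proof
follows \cite[Section 4]{hmx1}.

\begin{lem}\label{lem-ext}
Let $f\colon V\to T$ be a projective morphism from a complex manifold, and
let $o\in T$ be a point with connected fiber. Let $h$ be a holomorphic
function on $T$ with $h(o)=0$ such that $S=\ddiv(h\circ f)$ is a smooth
divisor. Let $B$ be an effective $\QQ$-divisor with $\lfloor B\rfloor=0$,
such that $S\not\subset\Supp B$ and $S+B$ has simple normal crossing support.
Let $A$ be an $f$-ample $\QQ$-line bundle, and put $D=K_V+B+A$. Then
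\[
(f_*\cO_V(mD))_o\to(f_*\cO_S(mD))_o
\]
is surjective for all sufficiently divisible $m>0$.
\end{lem}

\begin{proof}
We work over $o$, and a subscript $S$ denotes restriction to $S$. Note that
$S\sim0$. We may assume that the target is nonzero for some $m$.

\setcounter{step}{0}
\begin{step}
By blowing up strata of $B$ as in \cite[Proposition 2.36]{km}, we get
$\rho\colon V'\to V$ with $K_{V'}+B'=\rho^*(K_V+B)+E$. Here $B'\geq0$ has
smooth support and $\lfloor B'\rfloor=0$, and $E\geq0$ is exceptional. The
centers are transversal to $S$. So $\rho^*S$ is smooth, and the restriction
of $E$ to it is exceptional over $S$. We may therefore assume that $\Supp B$
is smooth, at the price that $A$ is only semiample and big. Since
$f^{-1}(o)\subset S$, the components of $B$ and of $B_S$, as germs along
$f^{-1}(o)$, correspond bijectively.

By finite generation (F4), there is a $\QQ$-divisor $F$ on $S$ such that $mF$
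is the fixed part of $mD_S$ for all sufficiently divisible $m$. Let
$0\leq\Theta\leq B$ be the divisor with $\Theta_S=B_S-\min\{B_S,F\}$. Then
$m(K_S+\Theta_S+A_S)$ and $mD_S$ have the same sections. So it suffices to
prove the lemma for $\Theta$ in place of $B$.

Represent $A$ by a general effective $\QQ$-divisor with small coefficients,
and put $\Delta=\Theta+A$. Then $(V,S+\Delta)$ is purely log terminal and
$(S,\Delta_S)$ is canonical. Moreover, no component of $\Delta_S$ is a fixed
component of $m(K_S+\Delta_S)$ for sufficiently divisible $m$.
\end{step}

\begin{step}
By (F4), there is a terminating $(K_V+\Delta)$-minimal model program
$V=V_0\dashrightarrow V_1\dashrightarrow\cdots$ over $o$. It is also a
program for $K_V+S+\Delta$. The divisor $S_i$ of $h$ on $V_i$ is the strict
transform of $S$, and it is normal since $(V_i,S_i+\Delta_i)$ is purely log
terminal. Define $\Delta_{S_i}\geq0$ by adjunction. On a common resolution of
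$S$ and $S_i$, the divisor
\[
N_i=p^*(K_S+\Delta_S)-q^*(K_{S_i}+\Delta_{S_i})
\]
is effective.

We show by induction on $i$ that $V\dashrightarrow V_i$ is an isomorphism at
a general point of each component of $\Delta_S$. Assume this for $i$. Suppose
that a component of $N_i$ is a divisor on $S_i$. Then it has negative
discrepancy with respect to $(S,\Delta_S)$. Since this pair is canonical, it
is a component of $\Delta_S$, which contradicts the induction hypothesis.
Hence $N_i$ is $q$-exceptional.

It follows that $m(K_S+\Delta_S)$ and $m(K_{S_i}+\Delta_{S_i})$ have the same
sections. So the stable base locus of $K_{S_i}+\Delta_{S_i}$ is a proper
subset of $S_i$, and it contains the transform of no component of $\Delta_S$.
Let $\Sigma\subset V_i$ be the union of the curves contracted by the next
extremal contraction. Such a curve lies in $S_i$ as soon as it meets $S_i$.
So $\Sigma\cap S_i$ lies in that stable base locus. Thus the contraction is
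not of fiber type, and the assertion holds for $i+1$.
\end{step}

The program therefore ends with a model $V_i$ on which $K_{V_i}+\Delta_i$ is
nef. Since $\Delta_i$ is big and $S_i\sim0$, (F1) shows that the first higher
direct image of $m(K_{V_i}+\Delta_i)-S_i$ vanishes for divisible $m$. So the
sections of $m(K_{S_i}+\Delta_{S_i})$ extend to $V_i$. Since $N_i$ is
effective and $q$-exceptional, this is the required surjectivity.
\end{proof}

From now on, we are in the setting of Theorem \ref{thm-curve}, and $L$ is a
$\pi$-ample line bundle. By the Stein factorization, we may assume that $\pi$
has connected fibers. We may also assume that $n=\dim X\geq2$.

\begin{lem}\label{lem-fam}
There are finitely many algebraic families $(\mathcal X,\mathcal B)\to S$,
each with a relatively ample line bundle $\mathcal L$, with the following
properties.
\begin{itemize}
\item[(1)] $S$ is a smooth quasi-projective variety, $\mathcal X\to S$ is
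flat and projective, and $(\mathcal X,\mathcal B)$ is a log smooth klt pair
with a good minimal model over $S$.
\item[(2)] Every $y\in Y$ has a disc neighborhood $\DD$ over which $(X,B,L)$
is the pull-back of one of the families by a holomorphic map
$g\colon\DD\to S$.
\item[(3)] In {\em (2)}, let $h_1,\ldots,h_e$ be local equations of the graph
of $g$ in $S\times\DD$, where $e=\dim S$. At each point of
$\pi^{-1}(\DD)\subset\mathcal X\times\DD$, these functions and the equations
of the components of $\mathcal B$ through the point are part of a coordinate
system.
\end{itemize}
\end{lem}

\begin{proof}
Let $B_1,\ldots,B_k$ be the components of $B$ over a small disc $\DD$ around
$y$. The number $k$ is bounded independently of $y$. Indeed, let $F$ be a
general fiber. There are at most $L^{n-1}\cdot F$ vertical components and at
most $L^{n-2}\cdot\Supp B|_F$ horizontal ones.

By Lemma \ref{lem-va}, there is a $\pi$-very ample line bundle $H$ on $X$.
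Over $\DD$, put
\[
M_0=K_X+(n+2)H,\qquad M_j=M_0+B_j\quad(1\leq j\leq k),\qquad M_{k+1}=M_0+L .
\]
By (F1) and Castelnuovo--Mumford regularity, these line bundles are
relatively very ample and have no higher direct images. Since $\pi$ is flat,
the polynomial $\chi(\pi^{-1}(y),\sum m_jM_j)$ can be computed on a nearby
general fiber $F$. There each $B_j$ restricts to a possibly empty union of
components of $B|_F$. The pair $(X,B)$ is differentiably locally trivial over
the complement of a discrete subset of $Y$, and this complement is connected.
So only finitely many polynomials occur, by the Riemann--Roch theorem.

Trivializing the sheaves $\pi_*M_j$, we embed $\pi^{-1}(\DD)$ into
$\DD\times\prod_j\PP^{N_j}$. This gives a holomorphic map from $\DD$ to one
of finitely many Hilbert schemes. The sections of the universal line bundles
$\mathcal M_j\otimes\mathcal M_0^{-1}$ are represented by affine schemes of
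finite type over the Hilbert scheme \cite[7.7.6]{ega}. This is compatible
with analytic base change, since these schemes are locally kernels in
complexes of vector bundles which compute the cohomology universally. Thus
$X$, $L$, and the equations of the $B_j$ are pulled back by a holomorphic map
from $\DD$ to one of finitely many quasi-projective schemes.

Such a map factors through a reduced irreducible component. It lifts to a
fixed resolution of this component, unless its image lies in the closed
subset over which the resolution is not an isomorphism. By noetherian
induction, we get finitely many families $\mathcal X\to S$ over smooth
quasi-projective varieties, from which all our germs are pulled back.

By flatness, $\mathcal X\times\DD$ has pure dimension $n+e$. The $e$
functions $h_i$ cut out the $n$-dimensional manifold $\pi^{-1}(\DD)$ in it,
and $\sum B_j$ has simple normal crossings on this manifold. So
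$\mathcal X\times\DD$ is smooth along $\pi^{-1}(\DD)$, and (3) holds. We
replace $S$ by the Zariski open set over which $\mathcal X$ is smooth, the
universal sections define a simple normal crossing divisor
$\sum\mathcal B_j$, and
$\mathcal L=\mathcal M_{k+1}\otimes\mathcal M_0^{-1}$ is ample. This set
contains the images of all the maps $g$. We give $\mathcal B_j$ the
coefficient of $B_j$ in $B$, for which there are finitely many choices. We
discard the families which are not used.

In each remaining family, $(\mathcal X,\mathcal B)$ is log smooth over a
neighborhood of $g(y')$ for general $y'\in\DD$. The fiber over $g(y')$ is
connected and has a good minimal model. By \cite[Theorem 1.2]{hmx2}, a log
smooth family with one such fiber has a good minimal model over its base. By
\cite[Theorem 1.1]{hx}, a klt pair with a good minimal model over a dense
open subset of $S$ has one over $S$. This proves (1).
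\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curve}]
By Lemma \ref{lem-uniform}\,(1), $(X,B)$ is uniformly klt. So Theorem
\ref{thm-mmp} applies, and $\tau=0$. Put $D_t=K_X+B+tL$. For a family in
Lemma \ref{lem-fam}, put $\mathcal D_t=K_{\mathcal X}+\mathcal B+t\mathcal L$.

\setcounter{step}{0}
\begin{step}
Since $(\mathcal X,\mathcal B)$ has a good minimal model over $S$, a minimal
model program with scaling of $\mathcal L$ terminates with a good minimal
model $\Phi\colon\mathcal X\dashrightarrow\mathcal X'$
\cite[Corollary 2.9]{hx}. Hence there is $t^*>0$ such that, for
$0\leq t\leq t^*$, the map $\Phi$ is $\mathcal D_t$-nonpositive and
$\Phi_*\mathcal D_t$ is semiample over $S$. We choose one $t^*$ for all the
families.

By Theorem \ref{thm-mmp}\,(3), there is $i$ with $t_{i+1}<t^*$. Let
$\psi\colon X\dashrightarrow X_i$ be the induced map. Fix rational numbers
$s$ and $s'$ with
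\[
t_{i+1}<s<s'<\min\{t_i,t^*\},
\]
and write $s/s'=d/d'$ with positive integers $d<d'$. Take $m_0>0$ such that,
for $t\in\{0,s,s'\}$ and for all the families, $m_0\mathcal D_t$ and
$m_0\psi_*D_t$ are line bundles and $m_0\Phi_*\mathcal D_t$ is free over $S$.
None of these choices depends on a point of $Y$.

Let $\fb_t$ be the relative base ideal of $m_0\mathcal D_t$. On a resolution
of $\Phi$, it generates the ideal of the divisor $m_0N_\Phi(\mathcal D_t)$,
which is affine in $t$. Write $\approx$ for equality of integral closures.
Then
\begin{equation}\label{eq-int}
\fb_s^{d'}\approx\fb_0^{d'-d}\,\fb_{s'}^{d},
\end{equation}
and the relative base ideal of $jm_0\mathcal D_t$ is $\approx\fb_t^j$ for all
$j\geq1$. Such relations are preserved by pull-back.
\end{step}

\begin{step}
We now work over a point $y$, with $g\colon\DD\to S$ as in Lemma
\ref{lem-fam}. By adjunction, $\mathcal D_t$ pulls back to $D_t$. Apply Lemma
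\ref{lem-ext} successively to $h_1,\ldots,h_e$, starting from
$\mathcal X\times\DD\to S\times\DD$. We find that, for $t\in\{s,s'\}$ and
sufficiently divisible $m$, the relative base ideal of $mD_t$ is the
pull-back of that of $m\mathcal D_t$.

Let $p\colon U\to X$ and $q\colon U\to X_i$ be a common resolution. Since
$X_i$ is the ample model of $D_s$ and of $D_{s'}$, we get
\[
\fb_t\cO_U\approx\cO_U(-m_0N_\psi(D_t))\qquad\text{for }t\in\{s,s'\}.
\]
The divisor $N_\psi(D_t)$ is affine in $t$. So, by \eqref{eq-int}, the same
relation holds for $t=0$. An ideal whose integral closure is invertible
equals its integral closure. Therefore the sections of $m_0D_0$ which come
from $\mathcal X$ generate the line bundle
\[
m_0\bigl(p^*D_0-N_\psi(D_0)\bigr)=q^*\bigl(m_0(K_{X_i}+B_i)\bigr).
\]
\end{step}
Since $y$ is arbitrary, $m_0(K_{X_i}+B_i)$ is free over $Y$. By Theorem
\ref{thm-box}\,(3), $\psi$ is $D_t$-negative for $0\leq t<t_i$. So $X_i$ is
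the ample model of $D_t$ for all $0<t<t_i$. Hence the sequence ends with
$X_i$, which is a projective good minimal model of $K_X+B$.
\end{proof}

\section{Examples}\label{sec8}

In this final section, we prove Theorem \ref{thm-ex}. We use the following
standard fact. A small bimeromorphic map over $Y$ which transforms a
relatively ample $\QQ$-divisor into a relatively ample one is an isomorphism,
because both sides are defined by the same graded algebra.

In both constructions, the minimal model contains a connected family of
curves with multiple members of unbounded multiplicity. No line bundle has
positive degree on such a family.

\begin{ex}[Theorem \ref{thm-ex}\,(1)]
In the lattice $\mathbb Z^3$, put
\[
e_\pm=(\pm1,1,0),\quad e=(0,1,0),\quad u=(0,1,1),\quad
w_r=(1,0,r)\quad(r\geq2).
\]
Let $Y_r$ be the affine toric variety of the cone
$\langle e_-,e_+,w_r\rangle$. The third coordinate defines $Y_r\to\CC$. Over
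$\CC^*$, this is the product $Q\times\CC^*$, where $Q$ is the two-dimensional
quadric cone. Translate the base so that the special fiber lies over $r$.
Glue the parts of the $Y_r$ over the discs $|t-r|<1/2$ to
$Q\times(\CC\setminus\{2,3,\ldots\})$. We obtain a threefold $Y\to\CC$ with
quotient singularities, whose singular locus is a curve $\Sigma\simeq\CC$.

The space $Y$ is the relative spectrum over $\CC$ of a direct sum of line
bundles, indexed by the monomials of $Q$. These line bundles are trivial, and
over a bounded disc finitely many of them generate the algebra. So global
functions embed the part of $Y$ over any bounded disc $\DD$ as a closed
subspace of some $\DD\times\CC^N$. Hence $Y$ is Stein.

Subdividing at $e$, we get a crepant morphism $Z^\flat\to Y$ with one
exceptional divisor $F$, and $-F$ is ample locally over $Y$. The singular
points of $Z^\flat$ are of type $\frac1r(1,-1,1)$, so they are terminal. The
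general fiber $C$ of $F\to\Sigma$ is $\PP^1$. Near $r$, the fan of $F$ has
the rays $(\pm1,0)$ and $(1,r)$. So the fiber over $r$ is $rC_r$ for an
irreducible curve $C_r$.

To construct $X$, we first subdivide each cone
$\langle e_-,e_+,w_r\rangle$ at its interior vector $u$. We then resolve the
two cones $\langle e_\pm,u,w_r\rangle$, whose proper faces are smooth, by
star subdivisions in their interiors. The resulting morphism $Y'\to Y$ is an
isomorphism outside a discrete set $\{y_r\}$. Over each $y_r$ there is an
exceptional Cartier divisor $E_r$ which is relatively ample near $y_r$. The
remaining cone $\langle e_-,e_+,u\rangle$ defines $Q\times\CC$. So the
blow-up $X$ of the singular curve of $Y'$ is smooth, and its exceptional
divisor is the transform $F_X$ of $F$. For sufficiently large integers $m_r$,
the divisor $-F_X+\sum m_rE_r$ is ample over $Y$. Thus $\pi\colon X\to Y$ is
projective and bimeromorphic.

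Suppose that $\phi\colon X\dashrightarrow Z$ is a minimal model of $K_X$ and
that $M$ is a line bundle on $Z$ ample over $Y$. We have $K_X=\pi^*K_Y+E$,
where $E\geq0$ and the components of $E$ are the exceptional divisors other
than $F_X$. Since $K_Z$ is nef over $Y$, the negativity lemma gives
$\phi_*E=0$. Since $\phi$ is $K_X$-negative, it does not contract $F_X$. So
$Z\dashrightarrow Z^\flat$ is small.

The space $Y$ is locally $\QQ$-factorial. So, near any point of $\Sigma$, $M$
is $\QQ$-linearly equivalent to a multiple of $-\phi_*F_X$. This multiple is
positive by the negativity lemma. Hence $Z\simeq Z^\flat$ over a neighborhood
of $\Sigma$. Then the positive integer $M\cdot C=r\,M\cdot C_r$ is divisible
by every $r\geq2$. This is a contradiction.
\end{ex}

\begin{ex}[Theorem \ref{thm-ex}\,(2) and (3)]
Let $P(t)$ and $\varphi(t)$ be entire functions which vanish exactly at the
integers $r\geq2$, to order $r$ and to order one, respectively. The Stein
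surface
\[
Y=\{xy=P(t)\}\subset\CC^3
\]
has trivial canonical bundle, and it has a singular point $p_r$ of type
$A_{r-1}$ for each $r\geq2$. Put $\mathcal I=(y,\varphi(t))$. Let
$g\colon\widetilde Y\to Y$ be the minimal resolution in case (2), and the
blow-up of $\mathcal I$ in case (3). The blow-up extracts one end of each
chain of $(-2)$-curves.

In both cases, $g$ is projective and crepant. We have
$\mathcal I\cO_{\widetilde Y}=\cO_{\widetilde Y}(-G)$ for a Cartier divisor
$G\leq\ddiv\varphi(t)$, and the latter divisor is locally a reduced toric
boundary. So $(\widetilde Y,G)$ is log canonical, and it is log smooth in
case (2). The line bundle $L=\cO_{\widetilde Y}(-G)$ is generated by two
sections, and it is $g$-ample in case (3).

Let $f\colon X=\PP(\cO\oplus L)\to\widetilde Y$. It has disjoint sections
$S_0$ and $S_\infty$ with
\[
S_\infty\sim S_0+f^*L,\qquad K_X\sim-S_0-S_\infty .
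\]
The line bundle $\cO_X(S_\infty)$ is generated by three sections and is
$f$-ample. So $X$ is projective over $Y$. In case (2), we take general
members $T_1$ and $T_2$ of this linear system and put
\[
\Delta=\tfrac23(S_0+T_1+T_2+f^*G),\qquad
D=K_X+\Delta\sim_\QQ-\tfrac13f^*L .
\]
In case (3), we put
\[
B=\tfrac23(S_0+f^*G),\quad A=\tfrac43S_\infty+\tfrac16f^*L,\quad
D=K_X+B+A\sim_\QQ-\tfrac16f^*L .
\]
These data have the properties listed in Theorem \ref{thm-ex}. The class $D$
is trivial on the general fiber, so it is pseudo-effective over $Y$.

Suppose that $\phi\colon X\dashrightarrow Z$ is a minimal model of $D$ and
that $M$ is a line bundle on $Z$ ample over $Y$. Let $d>0$ be the degree of
$M$ on the general fiber. Over $p_r$, $L$ is nef and not numerically trivial.
So, near $p_r$, $-L$ is $\QQ$-linearly equivalent to an effective divisor with
support $g^{-1}(p_r)$. Hence $\phi_*D$ is nef and is equivalent to an
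effective divisor lying over $p_r$. Since $\dim Y=2$, this divisor is zero,
by the negativity lemma on a general hyperplane section of $Z$.

Thus $\phi$ contracts all the divisors over the points $p_r$. It contracts no
other divisor, because the general fiber is a curve and only one divisor of
$X$ dominates any given curve in $Y$. So $Z$ is isomorphic in codimension one
to the bundle $\PP(\cO\oplus\mathcal I)$ over $Y\setminus\{p_2,p_3,\ldots\}$.

Write a neighborhood of $p_r$ as $U/\mu_r$, where $U\subset\CC^2$ is a ball
with coordinates $\xi,\eta$ such that $y=\eta^r$ and $t-r=\xi\eta$. Away from
the origin, $\mathcal I$ pulls back to $(\eta)$. So our bundle extends to
\[
Z_r=(U\times\PP^1)/\mu_r,
\]
where $\mu_r$ acts faithfully on $\PP^1$. The space $Z_r$ has quotient
singularities, and all its fibers over $Y$ are irreducible curves. The
general fiber is numerically equivalent to $r$ times the reduced central
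fiber. Hence the transform of $M$ on $Z_r$ is relatively ample, and
$Z\simeq Z_r$ near $p_r$. It follows that every $r\geq2$ divides $d$. This is
a contradiction.
\end{ex}

\end{document}
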